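# Two angular momenta determine a radial potential locally, but not globally

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rundell and Sacks conjectured that a radial potential on the unit ball is determined by its Dirichlet spectra for any two distinct angular momenta. We disprove this conjecture. For every pair of angular momenta of opposite parity, there are arbitrarily large finite families of $L^2$ potentials with the same two spectra. We also prove the local form of the conjecture, near the zero potential, for every pair. It was previously known for three pairs.

## 1. Results

For an integer $\ell\ge0$ and a real $q\in L^2(0,1)$, let
$$H_\ell(q)=-\frac{d^2}{dx^2}+\frac{\ell(\ell+1)}{x^2}+q,$$
with form domain $H^1_0(0,1)$. This is the part of angular momentum $\ell$ of the Dirichlet operator $-\Delta+q(|x|)$ on the unit ball of $\mathbb R^3$. One such spectrum does not determine $q$ [8, 4, 11].

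**Conjecture** (Rundell–Sacks [9]; see [2, §1]). If $\ell_1\ne\ell_2$, the spectra of $H_{\ell_1}(q)$ and $H_{\ell_2}(q)$ determine $q$.

The best previous results are the following.

- Carlson and Shubin [1] proved that the set of potentials with two given spectra is locally finite-dimensional when $\ell_2-\ell_1$ is odd.
- Gobin, Grébert, Helffer and Nicoleau [2] proved uniqueness in an $L^2$-neighbourhood of $0$ for the pairs $(0,1)$, $(1,2)$ and $(0,3)$. For $(0,2)$ they proved injectivity of the linearization and left local uniqueness open. They expected local uniqueness for all pairs.
- Global uniqueness holds if the spectra are known for infinitely many $\ell_n$ with $\sum1/\ell_n=\infty$ [2].

**Theorem A.** Let $\ell_2-\ell_1$ be odd. For every $n\ge2$ there are $n$ distinct real potentials in $L^2(0,1)$, one of them in $C_c^\infty(0,1)$, which have the same spectrum for $\ell_1$ and the same spectrum for $\ell_2$. In particular, the conjecture is false, already for $(0,1)$.

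**Theorem B.** Let $\ell_1\neq\ell_2$ be arbitrary.

1. There is $\rho>0$ such that the two spectra determine $q$ among potentials with $\|q\|_{L^2}\le\rho$.
2. The squares of the eigenfunctions of $H_{\ell_1}(0)$ and $H_{\ell_2}(0)$ are complete in $L^2(0,1)$.

We do not decide global uniqueness in $L^2$ for pairs of equal parity.

**Method.** We use the idea of Savchuk and Shkalikov [10]. A regularized spectral map is a linear map of Fourier type plus a compact remainder, so weak compactness turns injectivity into uniform estimates. They use this to prove stability on bounded sets. We use it along an unbounded family of deep reflectionless wells, to prove non-uniqueness.

A well at the point $a$ creates one low eigenvalue for each $\ell$, and the difference of the two eigenvalues encodes $a$. The spectra do not record which eigenvalues belong to the same well. Pairing them differently moves the wells and changes the remaining spectral data only slightly. We cancel that change exactly by a fixed point argument.

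## 2. The characteristic function

Fix $\ell_1<\ell_2$. A subscript $r\in\{1,2\}$ refers to $\ell=\ell_r$, and is omitted when only one $\ell$ is involved. Put
$$L=\ell(\ell+1),\qquad V=L/x^2,\qquad D=L_2-L_1.$$
We write $L^2$ for real $L^2(0,1)$, $L^2_0$ for its mean-zero subspace, and $P$ for the projection onto $L_0^2$. Functions on $(0,1)$ are extended by zero. Put
$$\hat\eta(k)=\int\eta(x)e^{2ikx}dx,\qquad R\eta(x)=\eta(1-x).$$
For functions of $k$, $\|\cdot\|$ is the $L^2(1,\infty)$ norm. On Paley–Wiener functions of type at most $1$ and fixed parity, it is equivalent to the $L^2(\mathbb R)$ norm.

Let $u_n(z)=\sqrt{\pi z/2}\,J_{n+1/2}(z)$, and
$$h(z)=i^{-\ell}e^{iz}p\Big(\frac i{2z}\Big),\qquad p(z)=\sum_{n=0}^\ell\frac{(\ell+n)!}{n!(\ell-n)!}z^n=1+Lz+\cdots.$$
Then $h(kx)$ solves $-f''+Vf=k^2f$, and $\operatorname{Im}h=u_\ell$ on the real axis.

Let $\varphi(x,\lambda;q)\sim x^{\ell+1}/(2\ell+1)!!$ be the regular solution, and put
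$$G(q)(k)=k^{\ell+2}\varphi(1,k^2;q).$$
It is standard that $\varphi(1,k^2;q)$ is entire of exponential type at most $1$ in $k$. The zeros of $\varphi(1,\cdot\,;q)$ are simple and are exactly the eigenvalues [6, 11].

Let $s\in C_c^\infty(0,1)$ be real and $k\ge1$. Let $f$ solve $-f''+(V+s)f=k^2f$, with $f=h(kx)$ near $0$. Put $\Gamma(x,t)=\operatorname{Im}(f(x)\overline{f(t)})$. The Volterra series is
$$G(s+\zeta)=G(s)+\sum_{n\ge1}k^{1-n}\!\!\int\limits_{0<t_1<\dots<t_n<1}\!\!\Gamma(1,t_n)\cdots\Gamma(t_2,t_1)\operatorname{Im}f(t_1)\prod_j\zeta(t_j)\,dt. \tag{1}$$
With $\omega=\min(1,kx)$ we have
$$|\operatorname{Im}f|\le C\omega^{\ell+1},\qquad |f|\le C\omega^{-\ell}. \tag{2}$$
Hence $|\Gamma(x,t)|\le C\omega(x)^{\ell+1}\omega(t)^{-\ell}$ for $t<x$, and the $n$-th kernel in (1) is bounded by $C^n$. So, for $\zeta$ in a bounded set,
$$G(s+\zeta)=G(s)+\int_0^1F\zeta\,dx+O(\|\zeta\|^2/k),\qquad F=\tfrac12\operatorname{Re}\big[\overline{f(1)}(f^2-|f|^2)\big]. \tag{3}$$
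The error depends on $s$ only through the constant in (2). Also $F=k^{\ell+2}\varphi\theta$, where $\theta$ is the solution with $\theta(1)=0$ and $\theta'(1)=-1$. We write $F^0$ for $F$ when $s=0$.

We use the operators of Guillot–Ralston and Rundell–Sacks,
$$S_n\eta=\eta-4nx^{2n-1}\int_x^\infty t^{-2n}\eta(t)\,dt,\qquad T=S_\ell\cdots S_1,$$
with $T=I$ for $\ell=0$. They are bounded on $L^2(0,\infty)$ and preserve support in any interval $(0,b]$. They satisfy ([9]; see [2, §4])
$$T^*e^{2ikx}=(-1)^\ell\,(h^2-|h|^2+1)(kx). \tag{4}$$
Thus
$$\int F^0\zeta\,dx=\tfrac12(-1)^\ell\operatorname{Re}\big[\overline{h(k)}\,\widehat{T\zeta}(k)\big]-\tfrac12\operatorname{Re}h(k)\int\zeta. \tag{5}$$
It follows that $G(q)=ku_\ell(k)-\frac12\operatorname{Re}h(k)\int q$ modulo $L^2(1,\infty)$. By Hadamard factorization, **two potentials have the same spectrum if and only if they have the same $G$**. In that case they also have the same mean.

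Let $Y$ be the Hilbert space of functions $k^{\ell+2}g(k)\in L^2(\mathbb R)$, where $g$ is even, real entire, and of exponential type at most $1$. We give it the norm $\|\cdot\|$. If $q$ and $\tilde q$ have the same mean, then $G(q)-G(\tilde q)\in Y$. Define
$$A:L_0^2\to Y,\qquad A\zeta=\int F^0\zeta\,dx.$$
Let $k_n$ be the positive zeros of $u_\ell$.

**Lemma 1.** Rapidly decreasing functions are dense in $Y$. An element of $Y$ vanishing at all $k_n$ is zero. The operator $A$ has dense range.

*Proof.* By the Paley–Wiener theorem for the Hankel transform [3], the map $w\mapsto\int_0^1w(x)u_{\ell+1}(kx)\,dx$ is an isomorphism of $L^2$ onto $Y$. Taking $w\in C_c^\infty(0,1)$ gives the first claim.

The functions $u_{\ell+1}(k_nx)$ are all the eigenfunctions of the Bessel operator of angular momentum $\ell+1$ with $w'(1)+(\ell+1)w(1)=0$. So they are complete, which gives the second claim. By Lommel's formula, their images are nonzero multiples of $ku_\ell(k)/(k^2-k_n^2)$. It remains to put these functions in the range of $A$.

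Let $\varphi_n=\varphi(\cdot,k_n^2;0)$, and let $\chi$ be a solution at the same energy with $\chi(1)=1$. The product $\varphi_n\chi$ is smooth on $[0,1]$ and vanishes at both ends, so $(\varphi_n\chi)'\in L_0^2$. As in [8, 10], use the Wronskian identity
$$[W(\varphi_n,\varphi)W(\chi,\theta)]'=(k_n^2-k^2)[\varphi_n\chi(\varphi\theta)'-(\varphi_n\chi)'\varphi\theta].$$
The product of Wronskians is $O(x^2)$ at $0$. Integration gives
$$A(\varphi_n\chi)'=\frac{\varphi_n'(1)\,ku_\ell(k)}{2(k^2-k_n^2)}.\qquad\square$$

Below, $\mathbf Y=Y_1\oplus Y_2$, $\mathbf A=(A_1,A_2)$ and $\mathbf G=(G_1,G_2)$.

## 3. The linearization at zero and Theorem B

On $L^2(0,\infty)$, the operator $S_n$ is a Mellin multiplier. It multiplies $x^{z-1}$, $\operatorname{Re}z=\frac12$, by $(z+2n)/(z-2n)$. Hence $T_r$ is invertible there, and $T_1=QT_2$, where $Q$ has symbol
$$Q(z)=\prod_{\ell_1<n\le\ell_2}\frac{z-2n}{z+2n}=1-\frac{2D}z+O(z^{-2}),\qquad |Q(z)|<1\ \text{ for }\operatorname{Re}z>0. \tag{6}$$

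Call a multiplier *causal* if its symbol is rational and bounded on $\operatorname{Re}z\ge\frac12$. It is then a polynomial in Hardy operators $x^{-c-1}\int_0^xt^c\eta(t)\,dt$, $\operatorname{Re}c>-\frac12$, whose symbols are $1/(z+c)$. So it acts on every $L^2(0,b)$, with a bound independent of $b$.

Put $\sigma=(-1)^{\ell_2-\ell_1}$. For $g=(g_1,g_2)$ define
$$\|g\|_*=\|g_1\|+\|g_2\|+\begin{cases}0,&\sigma=-1,\\ \|k(i^{-\ell_1}g_1-i^{-\ell_2}g_2)\|,&\sigma=1.\end{cases}$$

**Proposition 2.** $\|\zeta\|\le C\|\mathbf A\zeta\|_*$ for all $\zeta\in L_0^2$.

*Proof.* Assume the right side is finite. Put $\eta_r=T_r\zeta$. By the Paley–Wiener theorem, define $y_r\in L^2(0,1)$ by $\hat y_r=4i^{-\ell_r}e^{ik}A_r\zeta$. By (5),
$$\hat y=(-1)^\ell p\big(-\tfrac i{2k}\big)\hat\eta+p\big(\tfrac i{2k}\big)\widehat{R\eta}.$$
Continue this identity to $\operatorname{Im}k>0$. There, multiplication by $i/(2k)$ corresponds to $J=\int_0^x$. We obtain the following inhomogeneous form of the reflection relations in [2]:
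$$y_r=(-1)^{\ell_r}p_r(-J)\eta_r+p_r(J)R\eta_r\quad\text{on }(0,1). \tag{7}$$

Work on $(0,\frac34)$. The operators $I+K$, where $K$ is a Volterra operator with smooth kernel, form a group. The diagonal values $K(x,x)$ add under composition. The group contains

- $B_r=p_r(J)^{-1}p_r(-J)$, with diagonal value $-2L_r$;
- $\tilde S=\prod_{\ell_1<n\le\ell_2}RS_nR$, with diagonal value $-2D/(1-x)$.

We have $\eta_1=Q\eta_2$ and $R\eta_1=\tilde S^{-1}R\eta_2$. Eliminating $R\eta_1$ and $R\eta_2$ by (7) gives
$$(Q-\sigma)\eta_2=\sigma K\eta_2+w, \tag{8}$$
where
$$I+K=B_1^{-1}\tilde S^{-1}B_2,\qquad w=(-1)^{\ell_1}B_1^{-1}\big(p_1(J)^{-1}y_1-\tilde S^{-1}p_2(J)^{-1}y_2\big).$$
Here $K(x,x)=2Dx/(1-x)$. The function $w$ is $\pm(y_1-y_2)$ plus smooth Volterra operators applied to $y_1,y_2$. So its $L^2(0,\frac34)$ norm is at most $C\|\mathbf A\zeta\|_*$. If $\sigma=1$, the same holds for its $H^1(0,\frac34)$ norm.

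If $\sigma=-1$, keep (8). If $\sigma=1$, apply to it the operator $u\mapsto(xu)'$, whose symbol is $z$. In both cases we get
$$N\eta_2=c(x)\eta_2+K_1\eta_2+w_1,\qquad \|w_1\|\le C\|\mathbf A\zeta\|_*, \tag{9}$$
where $K_1$ is a Volterra operator with bounded kernel, and

- for $\sigma=-1$: $N(z)=Q(z)+1$, $N(\infty)=2$ and $c=0$;
- for $\sigma=1$: $N(z)=z(Q(z)-1)$, $N(\infty)=-2D$ and $c=2Dx^2/(1-x)$.

By (6), both $N$ and $N^{-1}$ are causal. On $L^2(0,b)$, the operator $c+K_1$ has norm $O(b)$. So (9) bounds $\eta_2$ on $(0,b)$ for some small fixed $b$.

On $(b,\frac34)$, equation (9) is a Volterra equation of the second kind with bounded kernel. Its source is already controlled, and its leading coefficient satisfies $|N(\infty)-c(x)|\ge2$. Hence $\|\eta_2\|_{L^2(0,3/4)}\le C\|\mathbf A\zeta\|_*$.

By (7), the same bound holds for $R\eta_2$ on $(0,\frac34)$. It therefore holds for $\eta_2$ on $(0,1)$, and so for $\zeta=T_2^{-1}\eta_2$. $\square$

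**Proof of Theorem B.** Let $\Phi(q)$ be the sum of the terms $n\ge2$ in (1), with $s=0$ and $\zeta=q$. For small $\rho$ and $\|q\|,\|\tilde q\|\le\rho$, we claim
$$\big\|(\Phi_r(q)-\Phi_r(\tilde q))_{r=1,2}\big\|_*\le C\rho\|q-\tilde q\|. \tag{10}$$
The two unweighted norms are estimated by telescoping the products and using $k^{1-n}\le1/k$.

Suppose $\sigma=1$, and multiply the $n$-th kernel by $i^{-\ell}$. If $h(z)$ is replaced by $i^{-\ell}e^{iz}$, the result depends only on the parity of $\ell$. This replacement changes the kernel by at most $C^n/(1+kt_1)$. Indeed, each factor changes by $O(1/(kt_1))$ if $kt_1\ge1$, and both kernels are bounded otherwise. Now $k\cdot k^{1-n}\le1$, and the kernel $(1+kt)^{-1}$ defines a bounded operator on $L^2(0,\infty)$ by Hilbert's inequality. Telescoping again bounds the weighted norm by $\sum_{n\ge2}nC^n\rho^{n-1}\|q-\tilde q\|$. This proves (10).

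If $q$ and $\tilde q$ have the same two spectra, then $q-\tilde q\in L^2_0$ and $A_r(q-\tilde q)=\Phi_r(\tilde q)-\Phi_r(q)$. Proposition 2 and (10) give $q=\tilde q$ when $\rho$ is small.

For part 2, let $\zeta$ be orthogonal to all $u_\ell(k_nx)^2$, for both values of $\ell$. The real part of (4) and the Riemann–Lebesgue lemma give $\int\zeta=0$. Since $F^0(x,k_n)$ is proportional to $u_\ell(k_nx)^2$, Lemma 1 gives $\mathbf A\zeta=0$. Hence $\zeta=0$. $\square$

**From now on $\ell_2-\ell_1$ is odd.** Put $E_r=T_r-I$. If $\chi=1_{(0,b)}$, then $(1-\chi)E_r$ and $E_r(1-\chi)$ are compact on $L^2(0,1)$. By (6), the symbol of $T_1+T_2=(Q+1)T_2$ has no zero on $\operatorname{Re}z=\frac12$ or at infinity. So $T_1+T_2$ is invertible on $L^2(0,\infty)$.

**Lemma 3.** $\mathbf A$ is injective with closed range, and $\mathcal N=\mathbf Y\ominus\operatorname{Ran}\mathbf A$ has finite dimension $d$.

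*Proof.* By Proposition 2, only the last claim needs proof. For $g\in\mathbf Y$, define $y_r$ by $\hat y_r=4i^{-\ell_r}e^{ik}g_r$. Then $Ry_r=(-1)^{\ell_r}y_r$, so $g\mapsto R(y_1+y_2)$ embeds $\mathbf Y$ in $L^2$. By (7), its composition with $\mathbf A$ equals
$$T_1+T_2+(-1)^{\ell_1}R(E_1-E_2)$$
modulo compact operators.

On $L^2(0,\frac12)\oplus L^2(\frac12,1)$, this operator is block triangular modulo compact operators. Its diagonal blocks are $T_1+T_2$ and $2I$. In the variable $\log x$, the first block is a Wiener–Hopf operator, namely a constant plus an integrable convolution kernel on a half-line. Such an operator is Fredholm if its symbol does not vanish, including at infinity [7]. So the range has finite codimension. $\square$

## 4. Uniform estimates at deep wells

Put $Z(y)=\operatorname{sech}^2y$ and $\tau(y)=\tanh y$. Fix an even number $M$ of disjoint closed intervals $I_j\subset(0,1)$, labelled in any order. Fix cutoffs $\chi_j\in C_c^\infty(\operatorname{int}I_j)$, with $0\le\chi_j\le1$, equal to $1$ on the middle half of $I_j$. Fix $\delta>0$ to the left of all the $I_j$.

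The parameters are points $a_j$ in the middle quarter of $I_j$, and numbers $e_j$ in a fixed bounded interval. For large $\kappa$, put
$$\kappa_j=\sqrt{\kappa^2+e_j},\qquad y_j=\kappa_j(x-a_j),\qquad s_j=-2\kappa_j^2\chi_jZ(y_j),\qquad s=\sum_js_j.$$
All estimates below are uniform in the parameters, in large $\kappa$, and in $k\ge1$ unless $k$ is said to be fixed. Limits refer to $\kappa\to\infty$.

Define
$$m_j=\frac{ik-\kappa_j\tau(y_j)}{ik+\kappa_j},\quad m=\prod_jm_j,\quad b=\frac{ik-\kappa}{ik+\kappa},\quad B=i^{-\ell}e^{ik}b^M,\quad \alpha=-\tfrac12\operatorname{Re}B.$$
The function $e^{ikx}m_j$ is the classical Jost solution for the reflectionless potential $-2\kappa_j^2Z(y_j)$.

**Lemma 4.** The bounds (2), and hence (3), hold uniformly. On $(0,1)$,
$$F-\alpha=\tfrac12(-1)^\ell\operatorname{Re}\Big[\bar B\big(e^{2ikx}m^2+(T^*-I)e^{2ikx}\big)\Big]-\alpha\sum_j\frac{\kappa_j^2Z(y_j)}{k^2+\kappa_j^2}+O(1/k). \tag{11}$$
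For fixed $k$,
$$\sup_x\Big|F-F^0\prod_j\tau(y_j)^2\Big|\to0. \tag{12}$$

*Proof.* Divide $[\delta,1]$ into $M$ intervals, each containing one $I_j$. On the $j$-th interval, use variation of constants with $e^{ikx}m_j$ and its conjugate. These functions are bounded by $1$, and their Wronskian has modulus $2k$. The remaining potential is $V+O(e^{-c\kappa})$, which is bounded. So the coefficients of $f$ solve a linear system whose matrix is $O(1/k)$.

At the left end, $(m_j,m_j')=(1,0)+O(e^{-c\kappa}/k)$. At the right end the same holds with $1$ replaced by
$$b_j=\frac{ik-\kappa_j}{ik+\kappa_j}=b+O(1/k).$$
At $\delta$ we have $(f,f'/k)=i^{-\ell}e^{ik\delta}(1,i)+O(1/k)$. Induction over the intervals gives
$$f=i^{-\ell}e^{ikx}m+O(1/k)\ \text{ on }[\delta,1],\qquad f(1)=B+O(1/k).$$
This proves (2).

We have $|m_j|^2=1-\kappa_j^2Z(y_j)/(k^2+\kappa_j^2)$. By (4), $(T^*-I)e^{2ikx}=O(1/k)$ on $[\delta,1]$. This gives (11) there. On $(0,\delta]$, (11) follows from (4), since $f=h(kx)$ and $m=1+O(1/k)$.

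For fixed $k$, $m_j+\tau(y_j)\to0$ uniformly. The matrix of the system is quadratic in $m_j,\bar m_j$, so it converges in $L^1$ to the matrix obtained with $m_j=1$. By Gronwall's inequality, $f-h(kx)\prod_j(-\tau(y_j))\to0$ uniformly on $[\delta,1]$. As $M$ is even, $f(1)\to h(k)$, and (12) follows. $\square$

Define $U$ on $L^2(\mathbb R)$ by
$$\widehat{U\zeta}(k)=\int\zeta e^{2ikx}m^2dx,\qquad k\in\mathbb R.$$
Expand $m^2$ using $m_j=1-(1+\tau(y_j))\kappa_j/(\kappa_j+ik)$. Then $U-I$ is a finite sum of terms. Each term multiplies by a bounded function containing a factor $1+\tau(y_j)$, and then convolves with a probability density that decays exponentially on the scale $1/\kappa$. Consequently:

- $\|U\|\le C$;
- $\|[U,\psi]\|=O(1/\kappa)$ for every fixed bounded Lipschitz function $\psi$;
- $\|1_{(0,\delta)}(U-I)\|\to0$.

Put $A^s\zeta=\int(F-\alpha)\zeta\,dx$. Then $A^s:L^2\to L^2(1,\infty)$ is uniformly bounded, by (11). For the middle term there, use $\|Z(y_j)\|=O(\kappa^{-1/2})$ and $\|\kappa_j^2/(k^2+\kappa_j^2)\|=O(\kappa^{1/2})$. On $L_0^2$, the operator $A^s$ is the derivative of $G$ at $s$, and takes values in $Y$. By (12),
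$$\zeta_\kappa\rightharpoonup\zeta\text{ in }L_0^2\quad\Longrightarrow\quad A^s\zeta_\kappa\to A\zeta\ \text{ pointwise and weakly in }Y. \tag{13}$$

Let
$$X=\Big\{\zeta\in L_0^2:\ \int\zeta Z(y_j)\,dx=\int\zeta Z'(y_j)\,dx=0\text{ for all }j\Big\}.$$
It has codimension $2M$ in $L^2_0$. Fix smooth functions $\psi_j$ on $\mathbb R$, each supported on an interval and constant near $\pm\infty$, with $\sum\psi_j^2=1$ and $\psi_j=1$ on $I_j$.

**Lemma 5.** For large $\kappa$, $\|U\zeta\|\ge c\|\zeta\|$ on $X$.

*Proof.* First consider a single well with $\kappa_j=1$ and $a_j=0$. Integration by parts gives
$$\widehat{U\zeta}=\frac{\widehat{\mathcal L\zeta}}{4(1+ik)^2},\qquad \mathcal L=\partial^2+4\tau\partial+4. \tag{14}$$
So $\|U\zeta\|\asymp\|\mathcal L\zeta\|_{H^{-2}}$. The limit operators $(\partial\pm2)^2$ at $\pm\infty$ are invertible, so $\mathcal L:L^2(\mathbb R)\to H^{-2}(\mathbb R)$ is Fredholm. Direct differentiation shows that its kernel is spanned by $Z'$ and
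$$Z_0=Z\cdot(1-y\tau),\qquad\text{for which}\quad\int Z_0=\int Z_0Z=1. \tag{15}$$
The functionals $\langle\cdot,Z\rangle$ and $\langle\cdot,Z'\rangle$ separate this kernel. Hence
$$\|\zeta\|\le C\big(\|U\zeta\|+|\langle\zeta,Z\rangle|+|\langle\zeta,Z'\rangle|\big).$$
By scaling, the corresponding estimate holds for the operator $U_j$ defined by $m_j$ alone.

In general, the commutator bound gives
$$\|U\zeta\|^2=\sum_j\|U\psi_j\zeta\|^2+o(1)\|\zeta\|^2.$$
On $\operatorname{supp}\psi_j$, the function $m$ equals $m_j$ times a unimodular function of $k$, up to $O(e^{-c\kappa}/(1+|k|))$. Thus $\|U\psi_j\zeta\|=\|U_j\psi_j\zeta\|+o(1)\|\zeta\|$. For $\zeta\in X$, the pairings of $\psi_j\zeta$ with $Z(y_j)$ and $Z'(y_j)$ are $O(e^{-c\kappa})\|\zeta\|$. Summing the single-well estimates proves the lemma. $\square$

**Proposition 6.** For large $\kappa$,
$$\|\mathbf A^s\zeta+\xi\|\ge c(\|\zeta\|+\|\xi\|),\qquad \zeta\in X,\ \xi\in\mathcal N.$$

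*Proof.* Otherwise there is a sequence with $\kappa\to\infty$, $\|\zeta\|+\|\xi\|=1$ and $\mathbf A^s\zeta+\xi\to0$. By (13), every weak limit point satisfies $\mathbf A\zeta_\infty+\xi_\infty=0$, so it is zero by Lemma 3. Thus $\zeta\rightharpoonup0$, $\xi\to0$ and $\mathbf A^s\zeta\to0$.

Put $\eta_r=(U+E_r)\zeta$. Then $\hat\eta_r\to0$ pointwise and boundedly. By (11) and the definition of $X$,
$$A_r^s\zeta-\tfrac12(-1)^{\ell_r}\operatorname{Re}(\bar B_r\hat\eta_r)=O(1/k).$$
This difference also tends to $0$ pointwise. Dominated convergence and symmetry in $k$ give $\operatorname{Re}(\bar B_r\hat\eta_r)\to0$ in $L^2(\mathbb R)$. Multiplying by $2B_r$, we get
$$\eta_r+(-1)^{\ell_r}R_\kappa\eta_r\to0,$$
where $R_\kappa$ is $R$ followed by the Fourier multiplier $b^{2M}$. Add these two relations. Since the parities are opposite,
$$2U\zeta+(E_1+E_2)\zeta+(-1)^{\ell_1}R_\kappa(E_1-E_2)\zeta\to0\quad\text{in }L^2(\mathbb R). \tag{16}$$

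By compactness, $E_r\zeta\to0$ outside every neighbourhood of $0$. The multiplier $b^{2M}$ is convolution with a measure of bounded mass that decays exponentially on the scale $1/\kappa$. So the last term of (16) tends to $0$ outside every neighbourhood of $1$. Restricting (16) to $(0,\delta)$ therefore gives $\chi(T_1+T_2)\zeta\to0$, where $\chi=1_{(0,\delta)}$. Hence
$$(T_1+T_2)\chi\zeta=\chi(T_1+T_2)\zeta-\chi(E_1+E_2)(1-\chi)\zeta\to0.$$
Since $T_1+T_2$ is invertible on $L^2(0,\infty)$, we get $\chi\zeta\to0$. Then $E_r\zeta\to0$ in $L^2$, and (16) gives $U\zeta\to0$. Lemma 5 gives $\zeta\to0$, a contradiction. $\square$

## 5. The effect of the wells on the spectrum

Define the *levels* of the wells by $\mu_j=V(a_j)-e_j$.

**Lemma 7.** Suppose the levels are separated by a fixed positive constant. Let $q=s+c_*+\zeta$, where $c_*$ is a constant with $|c_*|\le1/\kappa$, and $\zeta\in X$ satisfies $\|\zeta\|=O(1/\kappa)$. Then the $M$ lowest eigenvalues of $H_\ell(q)$ can be labelled so that
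$$\lambda_j(q)=-\kappa^2+\mu_j+O(1/\kappa).$$

*Proof.* The operator $-\partial^2-2\kappa_j^2Z(y_j)$ on $\mathbb R$ has exactly one negative eigenvalue. It is $-\kappa_j^2$, with eigenfunction $\operatorname{sech}y_j$. The localization formula
$$-\partial^2+s=\sum_j\psi_j(-\partial^2+s_j)\psi_j-\sum_j(\psi_j')^2$$
gives $-\partial^2+s\ge-C$ on a subspace of codimension $M$. Write
$$H_\ell(q)=\tfrac78(-\partial^2+s)+\tfrac18s+\big(-\tfrac18\partial^2+\zeta+c_*+V\big).$$
This shows that the $(M+1)$-st eigenvalue is at least $-\kappa^2/4-C$.

Let $v_j$ be $\chi_j\operatorname{sech}y_j$, normalized in $L^2$. Since $\|v_j\|_\infty=O(\kappa^{1/2})$,
$$\|(H_\ell(q)+\kappa^2-\mu_j)v_j\|=O(\kappa^{-1/2}).$$
So exactly one eigenvalue lies near each $-\kappa^2+\mu_j$, at a distance bounded below from the other eigenvalues. Since $\zeta\in X$, the integral $\int\zeta v_j^2$ is exponentially small. The Rayleigh quotient of $v_j$ is therefore $-\kappa^2+\mu_j+O(1/\kappa)$. By the Kato–Temple inequality [5], it differs from the eigenvalue by at most the squared residual divided by the gap. This is $O(1/\kappa)$. $\square$

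Below, indicators are oriented: $1_{[a,b]}=-1_{[b,a]}$ if $b<a$.

**Lemma 8.** Let $s,\tilde s$ have parameters $(a_j,e_j)$ and $(\tilde a_j,\tilde e_j)$, with
$$\sum_j(a_j^{-2}-\tilde a_j^{-2})=O(\kappa^{-3/4}),\qquad\sum_j(e_j-\tilde e_j)=O(\kappa^{-3/4}).$$
Then $c_*=\int(\tilde s-s)$ is $O(\kappa^{-7/4})$, and
$$\kappa\big[G(s+c_*)-G(\tilde s)\big]=AP\Big(-2V'\sum_j1_{[\tilde a_j,a_j]}\Big)+o(1)\quad\text{in }Y.$$

*Proof.* The bound on $c_*$ follows from $\int s=-4M\kappa-2\sum e_j/\kappa+O(\kappa^{-3})$.

Put $\mathcal G(s)=G(s)-\alpha\int s$. By (3),
$$G(s+c_*)-G(\tilde s)=\mathcal G(s)-\mathcal G(\tilde s)+O(\kappa^{-7/4})\quad\text{in }L^2(1,\infty).$$
The derivative of $\mathcal G(s)$ in any parameter is $A^s\partial s$. On $I_j$, formula (11) reads
$$F-\alpha=\operatorname{Re}(\beta_je^{2ikx}m_j^2)-\alpha\frac{\kappa_j^2Z(y_j)}{k^2+\kappa_j^2}+O(1/k). \tag{17}$$
Here $\beta_j=\frac12(-1)^\ell\bar Bb^{2n_j}$, where $n_j$ is the number of wells to the left of $I_j$. Neither $\alpha$ nor $\beta_j$ depends on the parameters. Errors caused by the cutoffs are $O(e^{-c\kappa}/k)$, by (17) and one integration by parts. Put $\Omega=\kappa/(k^2+\kappa^2)$.

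*Derivative in $e_j$.* We have $\partial_{e_j}s=-2\chi_jZ_0(y_j)$. By (14), $Z_0(y_j)$ is orthogonal to $e^{2ikx}m_j^2$ on $\mathbb R$. So (15) and (17) give
$$\partial_{e_j}\mathcal G=2\alpha\Omega+O\big(1/(\kappa k)\big). \tag{18}$$

*Derivative in $a_j$.* Up to a cutoff error, $\partial_{a_j}\mathcal G=-\int Fs_j'$. As a product of two solutions, $F$ satisfies
$$F'''=4(V+s-k^2)F'+2(V+s)'F.$$
Multiply by $s_j$, integrate by parts, and use $s_j'''=6s_js_j'+4\kappa_j^2s_j'+O(e^{-c\kappa})$. This gives
$$\int F\big[4(V-k^2-\kappa_j^2)s_j'+2V's_j\big]dx=O(e^{-c\kappa}).$$
Expand $V$ at $a_j$. The integrals $\int(x-a_j)^2|s_j'|$ and $\int|x-a_j||s_j|$ are bounded. With $Z_1=Z+2yZ'$, we obtain
$$\partial_{a_j}\mathcal G=V'(a_j)\,\Omega\int_{I_j}FZ_1(y_j)\,\kappa_jdx+O\Big(\frac1{k^2+\kappa^2}+\frac{e^{-c\kappa}}k\Big). \tag{19}$$
We have $\int Z_1=-2$ and $\int Z_1Z=0$. The function
$$\Xi(t)=\int e^{2ity}\Big(\frac{it-\tau(y)}{it+1}\Big)^2Z_1(y)\,dy$$
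is bounded and Lipschitz. Insert (17) in (19), and use $k/\kappa_j-k/\kappa=O(k/\kappa^3)$. This gives
$$\partial_{a_j}\mathcal G=V'(a_j)\,\Omega\Big(-2\alpha+\operatorname{Re}\big[\beta_je^{2ika_j}\Xi(k/\kappa)\big]\Big)+O\big(1/(\kappa k)\big). \tag{20}$$

*Domination.* Pass from $\tilde s$ to $s$ by changing the coordinates $a_j,\mu_j$ one at a time. At fixed $\mu_j$, the derivative in $a_j$ is $\partial_{a_j}+V'(a_j)\partial_{e_j}$. The terms containing $\alpha$ in (18) and (20) then cancel. The oscillating term integrates to $O(\Omega/k)=O(1/(\kappa k))$. At fixed $a_j$, the derivative in $\mu_j$ is $-\partial_{e_j}$. Therefore
$$\mathcal G(s)-\mathcal G(\tilde s)=-2\alpha\Omega\sum_j(\mu_j-\tilde\mu_j)+O\big(1/(\kappa k)\big). \tag{21}$$
The sum is $O(\kappa^{-3/4})$, and $\|\Omega\|=O(\kappa^{-1/2})$. So the first term is $o(1/\kappa)$, both in norm and pointwise.

*Pointwise limit.* Fix $k$. We have $\int\tau^2Z_0=0$ and $\int\tau^2Z_1=-2$. So (12) and (19) give
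$$\kappa\,\partial_{e_j}G\to0,\qquad\kappa\,\partial_{a_j}G+2V'(a_j)F^0(a_j,k)\to0.$$
Since $\kappa c_*\to0$, it follows that
$$\kappa[\mathcal G(s)-\mathcal G(\tilde s)]=-2\sum_j\int_{\tilde a_j}^{a_j}V'F^0dx+o(1).$$
The mean of $V'\sum_j1_{[\tilde a_j,a_j]}$ tends to $0$ by hypothesis. Now (21) and dominated convergence give the lemma along every convergent sequence of parameters, and hence uniformly. $\square$

## 6. Proof of Theorem A

We first construct two potentials.

### Step 1. The positions of the wells

Use $v=V_2(a)-V_1(a)=D/a^2$ as the coordinate of a point $a$. Let $P_{\mathcal N}$ be the orthogonal projection onto $\mathcal N$, and define
$$\gamma(v)=P_{\mathcal N}\Big(A_rP\big(-2V_r'1_{[1/2,a]}\big)\Big)_{r=1,2}.$$
For $\xi\in\mathcal N$ we have $A_1^*\xi_1+A_2^*\xi_2=0$. Hence
$$\langle\gamma(v),\xi\rangle=-2\int_{1/2}^a(V_2-V_1)'\,A_2^*\xi_2\,dx.$$
So $\gamma$ is locally absolutely continuous, and $\langle\gamma'(v),\xi\rangle=-2(A_2^*\xi_2)(a)$ almost everywhere.

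If $\xi\ne0$, then $A_2^*\xi_2\neq0$, because both $A_r^*$ are injective by Lemma 1. This function has mean zero, so it is not constant. Therefore the essential range of $(1,\gamma')$ spans $\mathbb R\oplus\mathcal N$.

Take a basis from this essential range, and put $M=2(d+1)$. Choose distinct points of differentiability $\tilde v_1,\dots,\tilde v_M$ so that the vectors $z_j=(1,\gamma'(\tilde v_j))$ approximate this basis, listed twice. Then any $d+1$ cyclically consecutive $z_j$ form a basis. Take the intervals $I_j$ centred at the corresponding points $\tilde a_j$.

Let $\mathcal W=\{w\in\mathbb R^M:\sum w_jz_j=0\}$, and let $S$ be a nonempty proper cyclic interval of indices. We claim that $\sum_{j\in S}w_j$ does not vanish identically on $\mathcal W$. Otherwise some linear functional would take the value $1_S(j)$ at each $z_j$. Either $S$ or its complement contains $d+1$ consecutive indices. So this functional would be the first coordinate or zero, and both are impossible.

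Choose $w^0\in\mathcal W$ for which all these sums are nonzero. Choose a linear map $t\mapsto w(t)$ on $\mathcal N$ with $\sum w_j(t)z_j=(0,t)$. Fix $t_0>0$ so that the sums stay nonzero for $w^0+w(t)$ when $\|t\|\le t_0$. Put
$$v_j(t)=\tilde v_j+\varepsilon\,(w_j^0+w_j(t)).$$
By differentiability, for small $\varepsilon>0$ and all $\|t\|\le t_0$,
$$\sum_jv_j(t)=\sum_j\tilde v_j,\qquad\Big\|\varepsilon^{-1}\sum_j\big(\gamma(v_j(t))-\gamma(\tilde v_j)\big)-t\Big\|\le\frac{t_0}2. \tag{22}$$

### Step 2. Two pairings of the same levels

A well is determined by its two levels $\mu_{r,j}=V_r(a_j)-e_j$. Their difference $\mu_{2,j}-\mu_{1,j}$ is its coordinate $v$. Define $\tilde s$ by the levels
$$\tilde\mu_{2,1}=0,\qquad\tilde\mu_{2,j+1}=\tilde\mu_{2,j}+v_j(t)-\tilde v_j,\qquad\tilde\mu_{1,j}=\tilde\mu_{2,j}-\tilde v_j.$$
Indices are cyclic, which is consistent by (22).

The $\tilde\mu_{2,j}$ are distinct by Step 1. The $\tilde\mu_{1,j}=-\tilde v_j+O(\varepsilon)$ are distinct for small $\varepsilon$. Fix such an $\varepsilon$, also so small that the points with coordinates $v_j(t)$ lie in the interiors of the middle quarters of the $I_j$.

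For $\nu\in\mathbb R^{2M}$ with $|\nu|_\infty\le\kappa^{-3/4}$, define $s$ by
$$\mu_{1,j}=\tilde\mu_{1,j}+\nu_{1,j},\qquad\mu_{2,j}=\tilde\mu_{2,j+1}+\nu_{2,j}.$$
The wells of $\tilde s$ have coordinates $\tilde v_j$. Those of $s$ have coordinates $v_j(t)+O(\kappa^{-3/4})$. By (22), Lemma 8 applies to $s$ and $\tilde s$. Lemma 7 applies to both.

### Step 3. A uniformly invertible operator

Let $\tilde\lambda_{r,j}$ be the $M$ lowest eigenvalues of $H_{\ell_r}(\tilde s)$. Let $\mathbf Y^\flat\subset\mathbf Y$ consist of the pairs with $g_r(k)=0$ whenever $k^2=\tilde\lambda_{r,j}$. Let $\Pi$ be the orthogonal projection onto $\mathbf Y^\flat$.

Rapidly decreasing elements of $Y_r$ may be multiplied by polynomials in $k^2$. By Lemma 1, it follows that $\mathbf Y^\flat$ has codimension $2M$. For such an element, $g_r\prod_j(1-k^2/\tilde\lambda_{r,j})\to g_r$. Hence $\Pi\to I$ strongly, uniformly in $t$.

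Let $X$ be the space associated with $s$. We claim that
$$\|(I-\Pi)\mathbf A^s\zeta\|\le C\kappa^{-1/4}\|\zeta\|,\qquad\zeta\in X. \tag{23}$$
Normalize $\|\zeta\|=1/\kappa$. For $q=s$ and $q=s+\zeta$, consider the entire functions
$$G_r^\flat(q)=G_r(q)\prod_j\frac{k^2-\tilde\lambda_{r,j}}{k^2-\lambda_{r,j}(q)}.$$
By Lemma 7, the product is $1+O(\kappa^{-3/4}/(k^2+\kappa^2))$. Since $|G_r(q)|\le Ck$, we get $\|G_r^\flat(q)-G_r(q)\|=O(\kappa^{-5/4})$. The difference $\mathbf G^\flat(s+\zeta)-\mathbf G^\flat(s)$ lies in $\mathbf Y^\flat$. By (3), it is within $O(\kappa^{-5/4})$ of $\mathbf A^s\zeta$. This proves (23).

By Proposition 6, (23), and $\Pi\to I$ on $\mathcal N$, the operator
$$\Lambda:X\oplus\mathcal N\to\mathbf Y^\flat,\qquad\Lambda(\zeta,\xi)=\Pi(\mathbf A^s\zeta+\xi)$$
is bounded below uniformly.

For fixed $\kappa$, (11) gives $F-F^0=O_\kappa(1/k)$. So $\mathbf A^s-\mathbf A$ is Hilbert–Schmidt on $L_0^2$, and depends norm-continuously on the parameters. By Lemma 3, $\mathbf A^s$ has index $-d$. The index of $\Lambda$ is therefore $-d-2M+d+2M=0$. Hence $\Lambda$ is invertible, with $\|\Lambda^{-1}\|\le C$.

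### Step 4. The fixed point

Let
$$\mathcal K=\big\{(\zeta,t,\nu)\in L_0^2\times\mathcal N\times\mathbb R^{2M}:\ \|\zeta\|\le C_1/\kappa,\ \|t\|\le t_0,\ |\nu|_\infty\le\kappa^{-3/4}\big\}.$$
This set is convex, and it is compact and metrizable in the weak topology. Let $P_X$ be the orthogonal projection onto $X$. For a point of $\mathcal K$, put
$$q=s+c_*+P_X\zeta,\qquad\mathcal R=\mathbf G(q)-\mathbf G(\tilde s)-\mathbf A^sP_X\zeta,$$
with $c_*$ as in Lemma 8. Since $q$ and $\tilde s$ have the same mean, $\mathcal R\in\mathbf Y$. By (3) and Lemma 8, for each fixed $C_1$,
$$\kappa\mathcal R=g+o(1),\qquad g=\Big(A_rP\big(-2V_r'\textstyle\sum_j1_{[\tilde a_j,a_j]}\big)\Big)_{r=1,2}.$$

Put $(\zeta',\xi')=\Lambda^{-1}\Pi(\kappa\mathcal R)$. The bounds on $g$ and $\Lambda^{-1}$ do not involve $C_1$. So we can fix $C_1$ such that $\|\zeta'\|\le C_1$ for large $\kappa$.

Next, $\xi'=P_{\mathcal N}g+o(1)$ uniformly on $\mathcal K$. To see this, take any sequence with $\kappa\to\infty$. Pass to a subsequence with $g\to g_\infty$, $\zeta'\rightharpoonup\zeta_\infty$ and $\xi'\to\xi_\infty$. By (13) and $\Pi\to I$, we get $\mathbf A\zeta_\infty+\xi_\infty=g_\infty$. Hence $\xi_\infty=P_{\mathcal N}g_\infty$. By the definition of $\gamma$, we conclude that
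$$\xi'=\sum_j\big(\gamma(v_j(t))-\gamma(\tilde v_j)\big)+o(1). \tag{24}$$

Finally, put
$$\Delta_{1,j}=\lambda_{1,j}(q)-\tilde\lambda_{1,j},\qquad\Delta_{2,j}=\lambda_{2,j}(q)-\tilde\lambda_{2,j+1}.$$
Lemma 7 gives $\Delta=\nu+O(1/\kappa)$. Together with (22) and (24), this shows that for large $\kappa$ the map
$$\Theta(\zeta,t,\nu)=\big(-\zeta'/\kappa,\ \ t-\xi'/\varepsilon,\ \ \nu-\Delta\big)$$
sends $\mathcal K$ into itself.

Fix such a $\kappa$. The map $\Theta$ is weakly continuous, for three reasons.

- The operators $P_X$, $\Pi$, $\mathbf A^s$, and hence $\Lambda^{-1}\Pi$, depend norm-continuously on $(t,\nu)$.
- By (1), $G(q)(k)$ is weakly continuous in $q$ on bounded sets, for each $k$. Since $\mathcal R$ is bounded in $\mathbf Y$, it is weakly continuous.
- The eigenvalues are weakly continuous on bounded sets, by the min–max principle and the compactness of the embedding $H_0^1\subset C[0,1]$.

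The Schauder–Tychonoff theorem gives a fixed point of $\Theta$. At this point, $\xi'=0$ and $\zeta=-\zeta'/\kappa\in X$. So
$$\Pi\big(\mathbf G(q)-\mathbf G(\tilde s)\big)=\Pi(\mathbf A^s\zeta+\mathcal R)=0.$$
Also $\Delta=0$, so $\mathbf G(q)-\mathbf G(\tilde s)\in\mathbf Y^\flat$. Therefore $\mathbf G(q)=\mathbf G(\tilde s)$. Thus $q$ and $\tilde s\in C_c^\infty(0,1)$ have the same two spectra.

By Step 1, $|v_j(t)-\tilde v_j|$ is bounded below independently of $\kappa$. Hence $\|s-\tilde s\|\ge c\kappa^{3/2}$, while $\|q-s\|=O(1/\kappa)$. So $q\ne\tilde s$.

### Step 5. Arbitrarily many potentials

The points in Step 1 are chosen from sets of positive measure. We can therefore choose $n-1$ disjoint groups of such points, each with its own parameter $t^{(i)}$. Add a constant to all the levels of each group, so that levels from different groups stay separated. Let $\tilde s$ contain the wells of all the groups.

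Define $s^{(i)}$ by changing the pairing as in Step 2 in the $i$-th group only, and adding corrections $\nu^{(i)}$ to all the levels. The wells of the other groups move by $O(\kappa^{-3/4})$, so they contribute $o(1)$ to (24). Steps 3 and 4 therefore apply to each pair $(s^{(i)},\tilde s)$, uniformly in all the $t^{(i)}$.

The resulting maps form a continuous self-map of the product of the $n-1$ sets $\mathcal K$. At a fixed point, $q^{(1)},\dots,q^{(n-1)}$ all have the same two spectra as $\tilde s$. These $n$ potentials are distinct, because their wells are in different positions. $\blacksquare$
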